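\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\act}[2]{{}^{#1}{#2}}

\begin{document}

\title[Crossed extensions by an arbitrary inverse semigroup]{Crossed extensions and the cohomology\\ of an arbitrary inverse semigroup}
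\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be any inverse semigroup and $A$ a $T$-module. We prove that $H^3(T^1,A^1)$ classifies all crossed module extensions of $A$ by $T$, and that $H^3_\le(T^1,A^1)$ classifies the admissible ones up to equivalence through admissible extensions. Both statements extend to every degree $n\ge 3$. Dokuchaev, Khrypchenko and Makuta had treated admissible extensions of degree $3$ by an $F$-inverse monoid. We also show that, for $E$-unitary $T$, the two cohomologies agree in all degrees $n\ge2$ exactly when $T^1$ is $F$-inverse. If equivalences may pass through non-admissible extensions, the classification by $H^3_\le(T^1,A^1)$ fails for a monoid with three elements.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a group $G$, the elements of $H^3(G,A)$ are the equivalence classes of exact sequences $A\to N\to S\to G$ whose middle arrow is a crossed module. This description originates in the papers by Mac Lane~\cite{MacLane49} and Gerstenhaber~\cite{Gerstenhaber}. Holt~\cite{Holt} and Huebschmann~\cite{Huebschmann} obtained all the higher cohomology groups by inserting $G$-modules between $A$ and $N$.

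An inverse semigroup $T$ and a $T$-module $A$ give rise to two families of cohomology groups. The groups $H^n(T^1,A^1)$ are due to Lausch~\cite{Lausch}, who showed that the second one classifies the extensions of $A$ by $T$ (see also~\cite{Loganathan,BG}). The groups $H^n_\le(T^1,A^1)$ are built from order-preserving cochains and were introduced in~\cite{DK3} for the needs of partial group cohomology. Dokuchaev, Khrypchenko and Makuta~\cite{DKM} defined crossed module extensions of $A$ by $T$ and attached to each of them a class in $H^3(T^1,A^1)$. They called an extension \emph{admissible} if its maps have order-preserving transversals which respect idempotents. Their main result~\cite[Theorem 5.13]{DKM} says that, when $T$ is an $F$-inverse monoid, the set $\cE_\le(T,A)$ of equivalence classes of admissible extensions is in bijection with $H^3_\le(T^1,A^1)$. We know of no earlier classification for general $T$, for non-admissible extensions, or in higher degrees.

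Here we remove these three restrictions. In Section~\ref{sec-ext} we define crossed extensions of degree $n\ge3$ and the set $\cE^n(T,A)$ of their equivalence classes. Since an equivalence is a chain of morphisms, admissible extensions give two further sets: $\cE^n_\le(T,A)$, if the intermediate terms of a chain are arbitrary, and $\cE^n_\adm(T,A)$, if they must be admissible. Sections~\ref{sec-E-to-H} and~\ref{sec-H-to-E} pass from extensions to cocycles and back. Our main result, Theorem~\ref{main}, gives isomorphisms of abelian groups
\[
\cE^n(T,A)\cong H^n(T^1,A^1),\qquad \cE^n_\adm(T,A)\cong H^n_\le(T^1,A^1),\qquad \cE^n_\le(T,A)\cong\im\kappa^n
\]
for all $T$, all $A$ and all $n\ge 3$, where $\kappa^n:H^n_\le(T^1,A^1)\to H^n(T^1,A^1)$ is the natural map.

Section~\ref{sec-comparison} studies $\kappa^n$. If $T^1$ is $F$-inverse, then $\kappa^n$ is bijective. This recovers~\cite[Theorem 5.13]{DKM} and shows in addition that every extension is then equivalent to an admissible one. Among $E$-unitary semigroups, the bijectivity of $\kappa^n$ for all $A$ and all $n\ge2$ characterizes those with $F$-inverse $T^1$ (Theorem~\ref{F-inverse}). In general $\kappa^n$ is subject to no constraint: for each $n\ge3$, one commutative $E$-unitary semigroup realizes every homomorphism of abelian groups as $\kappa^n$ (Theorem~\ref{realization}). For the multiplicative monoid $\{0,1,-1\}$ there is a module with $|\cE^3_\le(T,A)|=1$ and $|H^3_\le(T^1,A^1)|=2$ (Example~\ref{three}). Thus the $F$-inverse hypothesis of~\cite{DKM} can be deleted for $\cE^3_\adm$, but not for $\cE^3_\le$.

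The scheme of the proof, which compares every extension with one universal extension, is that of the group case~\cite{MacLane49,Huebschmann}. We build the universal extension from paths in Sch\"utzenberger graphs; for the link between these graphs, relation modules and crossed modules see Gilbert and McDougall~\cite{GM}. For arbitrary extensions this amounts to using the McAlister--Reilly cover~\cite{MR}, as in~\cite{DKM}. For admissible extensions we first identify parallel edges. The resulting cover has an order-preserving transversal for every $T$, and its kernel still consists of free groups.

\section{Preliminaries}\label{sec-prelim}

Our reference for inverse semigroups is~\cite{Lawson}. Throughout, $T$ is an inverse semigroup, $E=E(T)$, and $T^1$ is $T$ with a new identity adjoined. We write $\br(t)=tt^{-1}$ and $\bd(t)=t^{-1}t$. The natural partial order is given by $s\le t\Leftrightarrow s=\br(s)t$. It is compatible with products and inverses and is preserved by homomorphisms. Two elements with a common upper bound and the same value of $\br$ are equal.

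A \emph{cover} of $T$ is an idempotent-separating surjective homomorphism of inverse semigroups $\pi:S\to T$. We identify $E(S)$ with $E$ by means of $\pi$. Then $\pi^{-1}(E)$ is a semilattice of the groups $\pi^{-1}(e)$, so its elements commute with idempotents. If $\pi(s)=\pi(s')$, then $k=s's^{-1}$ is the only element of $\pi^{-1}(\br(s))$ with $s'=ks$.

\begin{defn}
Let $S$ be an inverse semigroup with $E(S)=E$. An \emph{$S$-group} is a disjoint union of groups $N=\bigsqcup_{e\in E}N_e$ with homomorphisms $N_e\to N_{ses^{-1}}$, $\nu\mapsto\act s\nu$, for $s\in S$, such that $\act{st}\nu=\act s{(\act t\nu)}$, and $\act e\nu=\nu$ for $\nu\in N_e$. It is an \emph{$S$-module} if all $N_e$ are abelian.
\end{defn}

The product $\nu\nu'=(\act{e'}\nu)(\act e{\nu'})$, where $\nu\in N_e$ and $\nu'\in N_{e'}$, makes $N$ a semilattice of groups, whose idempotents we identify with $E$. Each $s$ acts by an endomorphism, $\act e\nu=e\nu$ and $\act se=ses^{-1}$. So $S$-groups are the twisted $S$-modules with trivial twisting of~\cite{DKM}. Modules are written additively, with action $sa$. In a module, $a\le b$ means that $a=eb$ for some $e\in E$. Morphisms of $T$-modules are equivariant homomorphisms which preserve the components. They form an abelian category, in which kernels, cokernels and direct sums are taken componentwise~\cite{Lausch}.

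For a $T$-module $A$ and $n\ge1$, the group $C^n(T^1,A^1)$ consists of the maps $f:T^n\to A$ with $f(x_1,\dots,x_n)\in A_{\br(x_1\cdots x_n)}$. The coboundary is
\[
(\delta f)(x_1,\dots,x_{n+1})=x_1f(x_2,\dots,x_{n+1})+\sum_{i=1}^n(-1)^if(\dots,x_ix_{i+1},\dots)+(-1)^{n+1}f(x_1,\dots,x_n).
\]
The order-preserving maps form a subcomplex $C^\bullet_\le(T^1,A^1)$. We let both complexes start in degree $1$. For $n\ge2$ their cohomology groups are the groups $H^n(T^1,A^1)$ and $H^n_\le(T^1,A^1)$ of~\cite{DK3,DKM}, and the inclusion induces
\[
\kappa^n:H^n_\le(T^1,A^1)\to H^n(T^1,A^1).
\]

We treat the two theories together. The symbol $\star$ is either empty (the \emph{plain case}) or $\le$ (the \emph{ordered case}). A \emph{$\star$-map} is any map in the plain case and an order-preserving map in the ordered case. Composites, pointwise products and pointwise inverses of $\star$-maps are $\star$-maps. We abbreviate the groups of cochains, cocycles and cohomology classes to $C^n_\star(A)$, $Z^n_\star(A)$ and $H^n_\star(A)$. A \emph{$\star$-transversal} of a homomorphism $\varphi$ is a $\star$-map $\rho$, defined on the image of $\varphi$, such that $\varphi\rho=\id$.

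\begin{rem}\label{idempotents}
If $\rho$ is an order-preserving transversal, then so is $t\mapsto\rho(\br(t))^{-1}\rho(t)$, and the latter takes idempotents to idempotents. The requirement in~\cite{DKM} that transversals respect idempotents is therefore no restriction.
\end{rem}

\begin{rem}\label{les}
Let $0\to A\to M\to M'\to0$ be an exact sequence of $T$-modules in which $M\to M'$ has a $\star$-transversal. Composition with this transversal lifts cochains. Hence $0\to C^\bullet_\star(A)\to C^\bullet_\star(M)\to C^\bullet_\star(M')\to0$ is exact, and there is a long exact cohomology sequence.
\end{rem}

\section{Crossed extensions of \texorpdfstring{$A$}{A} by \texorpdfstring{$T$}{T}}\label{sec-ext}

Following~\cite{DKM}, a \emph{crossed $S$-module} is an $S$-group $N$ with a homomorphism $\beta:N\to S$ which is the identity on $E$ and satisfies
\begin{equation}\label{CM}
\act{\beta(\nu)}{\nu'}=\nu\nu'\nu^{-1},\qquad \beta(\act s\nu)=s\beta(\nu)s^{-1}.
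\end{equation}
Its \emph{kernel} $W=\beta^{-1}(E)$ is central in $N$. If $\pi:S\to T$ is a cover with $\pi^{-1}(E)=\beta(N)$, then the action of $S$ on $W$ factors through $\pi$, so $W$ is a $T$-module~\cite[Section 2]{DKM}.

\begin{defn}
Let $A$ be a $T$-module and $n\ge3$. A \emph{crossed extension of degree $n$} of $A$ by $T$ is a sequence
\begin{equation}\label{ext}
\cX:\quad A=M_n\xrightarrow{d}\cdots\xrightarrow{d}M_3\xrightarrow{d}N\xrightarrow{\beta}S\xrightarrow{\pi}T,
\end{equation}
such that
\begin{enumerate}[label=(CE\arabic*),leftmargin=2cm]
\item $\pi$ is a cover, $(N,\beta)$ is a crossed $S$-module and $\beta(N)=\pi^{-1}(E)$;
\item the maps $d$ form an exact sequence of $T$-modules $0\to M_n\to\dots\to M_3\to W\to0$, where $W=\beta^{-1}(E)$.
\end{enumerate}
It is \emph{admissible} if each map in~\eqref{ext} has an order-preserving transversal. A \emph{$\star$-extension} is any crossed extension in the plain case and an admissible one in the ordered case.
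\end{defn}

\begin{defn}
A \emph{morphism} $\cX\to\cX'$ consists of homomorphisms $\varphi:S\to S'$ and $\psi:N\to N'$ with $\psi(\act s\nu)=\act{\varphi(s)}{\psi(\nu)}$, and of module morphisms $M_j\to M'_j$. They are required to commute with the maps in~\eqref{ext} and to induce the identity on $A$ and on $T$.

We denote by $\cE^n(T,A)$ the set of classes of crossed extensions of degree $n$ under the equivalence generated by morphisms, and by $\cE^n_\le(T,A)$ the subset of classes which contain an admissible extension. We denote by $\cE^n_\adm(T,A)$ the set of classes of admissible extensions under the equivalence generated by morphisms between admissible extensions.
\end{defn}

For $n=3$, in view of Remark~\ref{idempotents}, these are the crossed module extensions, the admissibility and the equivalence of~\cite{DKM}. Thus $\cE^3(T,A)$ and $\cE^3_\le(T,A)$ are the sets denoted there by $\cE(T,A)$ and $\cE_\le(T,A)$. There is an obvious surjection $\cE^n_\adm(T,A)\to\cE^n_\le(T,A)$.

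The \emph{Baer sum} of $\cX$ and $\cX'$ is defined as for groups. The fibre product $S\times_TS'$, the groups $N_e\times N'_e$ and the modules $M_j\oplus M_j'$ form a crossed extension of $A\oplus A$ by $T$. One then factors its two leftmost terms, componentwise, by the kernel of the addition $A\oplus A\to A$ and by the image of this kernel. The Baer sum of admissible extensions is admissible, since one can pair the transversals and compose with the quotient maps.

\section{From \texorpdfstring{$\cE^n(T,A)$}{En(T,A)} to \texorpdfstring{$H^n(T^1,A^1)$}{Hn(T1,A1)}}\label{sec-E-to-H}

\begin{defn}
A \emph{$\star$-factor system} of a $\star$-extension~\eqref{ext} consists of a $\star$-transversal $\rho$ of $\pi$, a $\star$-map $F:T^2\to N$ with $F(x,y)\in N_{\br(xy)}$, and cochains $c_j\in C^j_\star(M_j)$, $3\le j\le n$, such that
\begin{align}
\rho(x)\rho(y)&=\beta(F(x,y))\rho(xy),\label{F1}\\
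\act{\rho(x)}{F(y,z)}\,F(x,yz)&=d(c_3(x,y,z))\,F(x,y)F(xy,z),\label{F2}\\
dc_{j+1}&=\delta c_j\qquad(3\le j<n).\label{F3}
\end{align}
We call $c_n$ its \emph{top cochain}.
\end{defn}

\begin{lem}\label{existence}
Every $\star$-extension has a $\star$-factor system. For any such system, $\zeta=dc_3$ and $c_n$ are cocycles, and $[c_n]\in H^n_\star(A)$ is determined by $[\zeta]\in H^3_\star(W)$.
\end{lem}
\begin{proof}
Choose $\rho$, and obtain $F(x,y)$ by applying a $\star$-transversal of $\beta$ to $\rho(x)\rho(y)\rho(xy)^{-1}$. Then~\eqref{F1} holds. By~\cite[Lemmas 3.3 and 3.4]{DKM}, for any pair $(\rho,F)$ satisfying~\eqref{F1} the formula
\begin{equation}\label{zeta}
\zeta(x,y,z)=\act{\rho(x)}{F(y,z)}\,F(x,yz)\big(F(x,y)F(xy,z)\big)^{-1}
\end{equation}
defines an element of $Z^3(W)$. It is a $\star$-map, because $\rho$ and $F$ are.

Put $W_j=d(M_j)$, so that $W_3=W$ and $W_n\cong A$. Lift $\zeta$ to $c_3$ by a $\star$-transversal of $M_3\to W_3$. If $n>3$, then $\delta c_3\in Z^4_\star(W_4)$; lift it to $c_4$, and so on. This gives a $\star$-factor system. For any system, \eqref{F3} says that $c_n$ is a cocycle representing the image of $[\zeta]$ under the connecting homomorphisms of the sequences $0\to W_{j+1}\to M_j\to W_j\to0$, $3\le j<n$ (see Remark~\ref{les}).
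\end{proof}

In the plain case of degree $3$, the independence of the choices below is~\cite[Lemmas 3.5 and 3.6]{DKM}.

\begin{lem}\label{one-class}
The top cochains of the $\star$-factor systems of a $\star$-extension form exactly one cohomology class in $H^n_\star(A)$.
\end{lem}
\begin{proof}
If $\rho$ is fixed, then $F$ can only be replaced by $vF$ with $v\in C^2_\star(W)$. As $W$ is central, this replaces $\zeta$ by $\zeta+\delta v$.

Let $\rho'$ be another $\star$-transversal. Applying a $\star$-transversal of $\beta$ to $\rho'(x)\rho(x)^{-1}$, we get a $\star$-map $x\mapsto V_x\in N_{\br(x)}$ with $\rho'(x)=\beta(V_x)\rho(x)$. The $\star$-map
\[
F'(x,y)=V_x\,\act{\rho(x)}{V_y}\,F(x,y)\,V_{xy}^{-1}
\]
satisfies~\eqref{F1} for $\rho'$. By~\eqref{CM} and~\eqref{F1},
\[
\act{\rho'(x)}\nu=V_x\,\act{\rho(x)}\nu\,V_x^{-1},\qquad F(x,y)\,\act{\rho(xy)}{V_z}=\act{\rho(x)\rho(y)}{V_z}\,F(x,y).
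\]
Put $Y=V_x\,\act{\rho(x)}{V_y}\,\act{\rho(x)\rho(y)}{V_z}$. These identities give
\begin{align*}
\act{\rho'(x)}{F'(y,z)}\,F'(x,yz)&=Y\,\act{\rho(x)}{F(y,z)}\,F(x,yz)\,V_{xyz}^{-1},\\
F'(x,y)F'(xy,z)&=Y\,F(x,y)F(xy,z)\,V_{xyz}^{-1}.
\end{align*}
Here we may cancel as in a group, since all the factors lie in components $N_e$ with $e\ge\br(xyz)$. By the centrality of $W$, the pairs $(\rho',F')$ and $(\rho,F)$ have the same cocycle~\eqref{zeta}. So $[\zeta]$ is independent of the choices, and by Lemma~\ref{existence} so is $[c_n]$.

Finally, let $v\in C^{n-1}_\star(A)$. Replace $c_n$ by $c_n+\delta v$ and $c_{n-1}$ by $c_{n-1}+dv$; when $n=3$, replace $F$ by $(dv)F$ instead of the latter. The result is again a $\star$-factor system, so the whole class occurs.
\end{proof}

We denote this class by $\chi_\star(\cX)$.

\begin{prop}\label{chi}
There are well-defined maps $\chi:\cE^n(T,A)\to H^n(T^1,A^1)$ and $\chi_\le:\cE^n_\adm(T,A)\to H^n_\le(T^1,A^1)$. They take Baer sums to sums, and $\chi(\cX)=\kappa^n(\chi_\le(\cX))$ for admissible $\cX$.
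\end{prop}
\begin{proof}
A morphism of $\star$-extensions carries a $\star$-factor system to one with the same top cochain. Pairing $\star$-factor systems of $\cX$ and $\cX'$ gives one of the Baer sum, with top cochain $c_n+c_n'$. An order-preserving factor system is also a plain one.
\end{proof}

\section{From \texorpdfstring{$H^n(T^1,A^1)$}{Hn(T1,A1)} to \texorpdfstring{$\cE^n(T,A)$}{En(T,A)}}\label{sec-H-to-E}

All the objects constructed in this section depend on $\star$, although the notation will not always show it.

\subsection{Two bar complexes}

Let $R_e=\{t\in T\mid\br(t)=e\}$. For $j\ge1$, a \emph{$j$-symbol over $e$} is an expression $t[x_1|\dots|x_j]$ with $t\in R_e$, $x_i\in T$ and $\bd(t)\le\br(x_1\cdots x_j)$. A $0$-symbol over $e$ is an element of $R_e$. The \emph{vertices} of a symbol are the elements $t_i=tx_1\cdots x_i\in R_e$, $0\le i\le j$.

In the ordered case we identify symbols which have the same sequence of vertices. Every sequence $(t_0,\dots,t_j)\in R_e^{j+1}$ occurs, namely for $t_0[t_0^{-1}t_1|\dots|t_{j-1}^{-1}t_j]$. So in this case the $j$-symbols over $e$ are just the elements of $R_e^{j+1}$.

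Let $(B^\star_j)_e$ be the free abelian group on the $j$-symbols over $e$. The action $s\cdot t[x_1|\dots|x_j]=st[x_1|\dots|x_j]$ makes $B_j^\star$ a $T$-module. Define additive maps on the components by
\begin{align*}
\partial(t[x_1|\dots|x_j])&=tx_1[x_2|\dots|x_j]+\sum_{i=1}^{j-1}(-1)^it[\dots|x_ix_{i+1}|\dots]+(-1)^jt[x_1|\dots|x_{j-1}],\\
h(t[x_1|\dots|x_j])&=\br(t)[t|x_1|\dots|x_j].
\end{align*}
In terms of vertices, $\partial$ is the alternating sum of the deletions, and $h$ puts $\br(t)$ in front. Hence both are well defined in the ordered case. The map $\partial$ is a morphism of modules, and the usual computation gives $\partial^2=0$ and $\partial h+h\partial=\id$ on $B_j^\star$ for $j\ge1$. In the plain case this is essentially Lausch's resolution~\cite{Lausch,DK3}.

Thus $B^\star_\bullet$ is exact in positive degrees. Put $\Omega_j=\partial(B_j^\star)$. In the ordered case $h$ commutes with the action of $E$, since $f\cdot(e,t_0,\dots,t_j)=(fe,ft_0,\dots,ft_j)$ for $f\in E$. Consequently, in both cases
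\begin{equation}\label{h}
h|_{\Omega_j}\text{ is a $\star$-transversal of }\partial:B^\star_j\to\Omega_j\qquad(j\ge2).
\end{equation}

\begin{lem}\label{represent}
For $j\ge1$, the formula $\hat f(t[x_1|\dots|x_j])=tf(x_1,\dots,x_j)$ defines a natural isomorphism $C^j_\star(A)\cong\Hom(B^\star_j,A)$, and $\widehat{\delta f}=\hat f\partial$.
\end{lem}
\begin{proof}
Put $\iota_j(x_1,\dots,x_j)=\br(x_1\cdots x_j)[x_1|\dots|x_j]$. Since $t[x_1|\dots|x_j]=t\cdot\iota_j(x_1,\dots,x_j)$, in the plain case $g\mapsto g\iota_j$ is inverse to $f\mapsto\hat f$. The formula for $\widehat{\delta f}$ is immediate. It remains to show that $f$ is order-preserving if and only if the value of $\hat f$ on a symbol depends only on its vertices.

Let $f$ be order-preserving, and put $y_i=t_{i-1}^{-1}t_i=\bd(t_{i-1})x_i\le x_i$. Then $\br(y_1\cdots y_j)=\br(t^{-1}t_j)=\bd(t)$, so $f(y_1,\dots,y_j)=\bd(t)f(x_1,\dots,x_j)$. Hence $tf(x_1,\dots,x_j)=t_0f(y_1,\dots,y_j)$, which depends only on the vertices.

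Conversely, let $y_i\le x_i$ for all $i$, and put $e=\br(y_1\cdots y_j)$. Both $e[y_1|\dots|y_j]$ and $e[x_1|\dots|x_j]$ are symbols over $e$. Their corresponding vertices are comparable and lie in $R_e$, so they coincide. If $\hat f$ takes the same value on these symbols, then $f(y_1,\dots,y_j)=ef(x_1,\dots,x_j)\le f(x_1,\dots,x_j)$.
\end{proof}

In particular, $\iota_j\in C^j_\star(B_j^\star)$ corresponds to the identity, and $\delta\iota_j=\partial\iota_{j+1}$.

\subsection{The path cover}

Let $\Gamma_e$ be the graph with vertex set $R_e$ whose edges are the $1$-symbols over $e$, with $t[x]$ going from $t$ to $tx$. It is connected. By a \emph{path} we mean a homotopy class of edge paths, in which edges may be traversed in either direction. We write $p*q$ for $p$ followed by $q$, and $\bar p$ for the reverse of $p$. Each $s\in T$ gives a graph morphism $\Gamma_e\to\Gamma_{ses^{-1}}$, and so acts on paths.

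Let $U$ be the set of all paths in the graphs $\Gamma_e$, $e\in E$, which start at the vertex $e$. Let $\pi_U(p)\in T$ be the end of $p$. For $\pi_U(p)=s$ and $\pi_U(q)=t$ put
\begin{equation}\label{product}
pq=(\br(st)\cdot p)*(s\cdot q).
\end{equation}
The first path goes from $\br(st)$ to $\br(st)s=s\br(t)$, and the second from $s\br(t)$ to $st$. So $pq\in U$ and $\pi_U(pq)=st$. Denote by $u(x)\in U$ the path consisting of the edge $\br(x)[x]$.

\begin{lem}\label{cover}
The set $U$ is an inverse semigroup, $\pi_U$ is a cover, and $u$ is a $\star$-transversal of $\pi_U$. The components $K_e$ of $K=\pi_U^{-1}(E)$ are the free groups $\pi_1(\Gamma_e,e)$.
\end{lem}
\begin{proof}
Let $p,q,q'$ end at $s,t,t'$, and let $e=\br(stt')$. Since $es=s\br(tt')$, both $(pq)q'$ and $p(qq')$ equal $(e\cdot p)*(es\cdot q)*(st\cdot q')$. On the loops at $e$ the product is concatenation, so $K_e=\pi_1(\Gamma_e,e)$. It follows that the idempotents of $U$ are the trivial loops $1_e$. They commute, because $1_eq=e\cdot q$ and hence $1_e1_f=1_{ef}$. If $p$ ends at $s$, then $p'=s^{-1}\cdot\bar p$ lies in $U$ and $pp'=p*\bar p=1_{\br(s)}$, whence $pp'p=p$. So $U$ is regular with commuting idempotents, that is, inverse.

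Clearly $\pi_U$ separates idempotents and $\pi_Uu=\id$. In the ordered case the edges $e\cdot u(x)$ and $u(ex)$ have the same vertices $(e\br(x),ex)$. Hence $u(ex)=1_eu(x)\le u(x)$.
\end{proof}

\begin{lem}\label{universal}
For every cover $\pi:S\to T$ and every $\star$-transversal $\rho$ of $\pi$ there is a homomorphism $\varphi:U\to S$ with $\pi\varphi=\pi_U$ and $\varphi u=\rho$.
\end{lem}
\begin{proof}
For an edge $t[x]$ with end $t'=tx$ put $\Phi(t[x])=\bd(t)\rho(x)$. In the ordered case this equals $\rho(\bd(t)x)=\rho(t^{-1}t')$, so it is well defined. This element lies over $t^{-1}t'$, so its values of $\br$ and $\bd$ are $\bd(t)$ and $\bd(t')$. Hence $\Phi$ extends to all paths by $\Phi(p*q)=\Phi(p)\Phi(q)$ and $\Phi(\bar p)=\Phi(p)^{-1}$, the trivial path at $t$ being sent to $\bd(t)$. For a path $p$ from $t$ to $t'$ we have $\pi\Phi(p)=t^{-1}t'$. Moreover $\Phi(s\cdot p)\le\Phi(p)$, because $\bd(st)\le\bd(t)$ gives this for edges and trivial paths.

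Let $\varphi=\Phi|_U$. Then $\pi\varphi=\pi_U$ and $\varphi u=\rho$. By~\eqref{product}, $\varphi(pq)\le\varphi(p)\varphi(q)$. The two sides have the same image in $T$, hence the same value of $\br$, so they are equal.
\end{proof}

Define a $\star$-map $k:T^2\to K$ by $k(x,y)=u(x)u(y)u(xy)^{-1}\in K_{\br(xy)}$. Then
\begin{equation}\label{k}
u(x)k(y,z)u(x)^{-1}\,k(x,yz)=k(x,y)k(xy,z),
\end{equation}
since both sides lie in $K_{\br(xyz)}$ and give $u(x)u(y)u(z)$ when multiplied on the right by $u(xyz)$. For $p\in U$, let $D(p)\in B_1^\star$ be the signed sum of the edges of $p$.

\begin{lem}\label{D}
The map $D$ restricts to a homomorphism $K\to\Omega_2$, which induces isomorphisms $K_e^\ab\cong(\Omega_2)_e$. For $p\in U$, $k\in K$ and $x,y\in T$,
\[
D(pkp^{-1})=\pi_U(p)D(k),\qquad D(k(x,y))=\partial\iota_2(x,y).
\]
\end{lem}
\begin{proof}
By~\eqref{product}, $D(pq)=D(p)+\pi_U(p)D(q)$. In particular $D(kq)=D(k)+D(q)$ for $k\in K$. By exactness, $(\Omega_2)_e$ is the group of $1$-cycles of $\Gamma_e$, and $D$ is the Hurewicz map $\pi_1(\Gamma_e,e)\to H_1(\Gamma_e)$. This proves the first assertion. The two formulas follow by applying $D$ to $(pkp^{-1})p=pk$ and to $k(x,y)u(xy)=u(x)u(y)$, since $Du=\iota_1$ and $\delta\iota_1=\partial\iota_2$.
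\end{proof}

\subsection{From a cocycle to a crossed extension}

Consider an exact sequence of $T$-modules
\[
\bM:\quad 0\to A=M_n\xrightarrow{d}\cdots\xrightarrow{d}M_3\xrightarrow{d}M_2\xrightarrow{\mu}\Omega_2\to0.
\]
Put
\[
N(M_2)=\{(m,k)\in M_2\times K\mid\mu(m)=D(k)\},\qquad \act p{(m,k)}=(\pi_U(p)m,pkp^{-1}),\qquad\beta(m,k)=k.
\]
By Lemma~\ref{D}, $N(M_2)$ is a $U$-group with coordinatewise product. If $(m,k)$ lies in the component $e$, then
\[
(m,k)(m',k')(m,k)^{-1}=(em',kk'k^{-1})=\act k{(m',k')}.
\]
The second identity in~\eqref{CM} is obvious. So $N(M_2)$ is a crossed $U$-module, with image $K$ and kernel isomorphic to $\ker\mu$. Sending $m\in(M_3)_e$ to $(dm,e)$, we obtain a crossed extension
\[
\cX(\bM):\quad A=M_n\to\dots\to M_3\to N(M_2)\to U\to T.
\]
A chain map $\bM\to\bM'$ which is the identity on $A$ and on $\Omega_2$ induces a morphism $\cX(\bM)\to\cX(\bM')$.

Now let $c\in Z^n_\star(A)$, and put
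\[
B^c=(A\oplus B^\star_{n-1})/\{(\hat c(b),-\partial b)\mid b\in B_n^\star\}.
\]
Write $\langle a,b\rangle$ for the class of $(a,b)$. The maps $a\mapsto\langle a,0\rangle$ and $\langle a,b\rangle\mapsto\partial b$ form a sequence $0\to A\to B^c\to\Omega_{n-1}\to0$. It is exact, because $B^\star_\bullet$ is exact and $\hat c$ vanishes on $\partial(B^\star_{n+1})$. We thus get an exact sequence
\[
\bM_c:\quad0\to A\to B^c\to B^\star_{n-2}\to\dots\to B^\star_2\to\Omega_2\to0,
\]
which for $n=3$ reads $0\to A\to B^c\to\Omega_2\to0$. Put $\cX_c=\cX(\bM_c)$.

\begin{prop}\label{realize}
The sequence $\cX_c$ is a $\star$-extension, and $\chi_\star(\cX_c)=[c]$.
\end{prop}
\begin{proof}
By~\eqref{h}, all the maps of $\bM_c$ have $\star$-transversals; for $B^c\to\Omega_{n-1}$ take $\omega\mapsto\langle0,h\omega\rangle$. If $\lambda$ is a $\star$-transversal of $\mu$, then $k\mapsto(\lambda(D(k)),k)$ is one of $\beta$. Finally, $\pi_U$ has the $\star$-transversal $u$.

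Let $c_j=\iota_j$ for $2\le j\le n-2$, $c_{n-1}=\langle0,\iota_{n-1}\rangle$ and $c_n=c$. Since $\langle0,\partial b\rangle=\langle\hat c(b),0\rangle$, we have
\begin{equation}\label{chain}
\mu c_2=\partial\iota_2,\qquad dc_{j+1}=\delta c_j\quad(2\le j<n).
\end{equation}
By Lemma~\ref{D}, $F(x,y)=(c_2(x,y),k(x,y))$ lies in $N(M_2)$, and $(u,F)$ satisfies~\eqref{F1}. The first coordinate of~\eqref{F2} is the equality $dc_3=\delta c_2$, and the second is~\eqref{k}. So $(u,F,c_3,\dots,c_n)$ is a $\star$-factor system with top cochain $c$.
\end{proof}

\section{The correspondence between extensions and cohomology classes}\label{sec-corr}

\begin{prop}\label{compare}
Let $\cX$ be a $\star$-extension, and let $c\in Z^n_\star(A)$ represent $\chi_\star(\cX)$. Then there is a morphism $\cX_c\to\cX$.
\end{prop}
\begin{proof}
By Lemma~\ref{one-class}, $\cX$ has a $\star$-factor system $(\rho,F,c_3,\dots,c_n)$ with $c_n=c$. Let $\varphi:U\to S$ be given by Lemma~\ref{universal}. We construct a sequence $\bM$ and morphisms $\cX_c\to\cX(\bM)\to\cX$.

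\textbf{Step 1.} Consider the $U$-group
\[
L=\{(\nu,k)\in N\times K\mid\beta(\nu)=\varphi(k)\},\qquad\act p{(\nu,k)}=(\act{\varphi(p)}\nu,pkp^{-1}).
\]
Since $\varphi(K)\subseteq\pi^{-1}(E)=\beta(N)$, the projection $L_e\to K_e$ is onto. Its kernel is a central copy of $W_e$. The group $K_e$ is free, so this central extension splits:
\begin{equation}\label{split}
L_e\cong W_e\times K_e.
\end{equation}
We need no compatibility between the splittings for different $e$.

Let $M_2=\bigsqcup_eL_e^\ab$, and write $\bar l$ for the image of $l\in L$ in $M_2$. By~\eqref{CM}, an element $k\in K_e$ acts on $L_e$ as conjugation by any $(\nu,k)\in L_e$. So it acts trivially on $L_e^\ab$, and also on $L_f^\ab$ for $f\le e$, where it acts as $kf\in K_f$. Two elements of $U$ over the same $t\in T$ differ by a left factor from $K_{\br(t)}$. Hence $M_2$ is a $T$-module.

Define $\mu:M_2\to\Omega_2$ by $\mu(\bar l)=D(k)$ for $l=(\nu,k)$. By Lemma~\ref{D} and~\eqref{split}, the sequence of $T$-modules $0\to W\to M_2\to\Omega_2\to0$ is exact. Splicing it with $0\to M_n\to\dots\to M_3\to W\to0$, we get $\bM$. The map
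\[
\Theta:L\to N(M_2),\qquad l=(\nu,k)\mapsto(\bar l,k),
\]
is a $U$-equivariant homomorphism. On each component it induces the identity on the subgroup $W_e$ and on the quotient $K_e$, so it is bijective. Let $\psi:N(M_2)\to N$ be $\Theta^{-1}$ followed by the first projection. Then $\varphi$, $\psi$ and the identity maps of $M_3,\dots,M_n$ form a morphism $\cX(\bM)\to\cX$.

\textbf{Step 2.} We have $\varphi(k(x,y))=\rho(x)\rho(y)\rho(xy)^{-1}=\beta(F(x,y))$. So $(F(x,y),k(x,y))\in L$; let $c_2(x,y)$ be its image in $M_2$. Then $c_2\in C^2_\star(M_2)$, and $\mu c_2=\partial\iota_2$ by Lemma~\ref{D}. Equalities~\eqref{F2} and~\eqref{k} are the two coordinates of an equality in $L$, whose image in $M_2$ is $\delta c_2=dc_3$. Thus $c_2,\dots,c_n$ satisfy~\eqref{chain}. By Lemma~\ref{represent},
\[
\mu\hat c_2=\partial,\qquad d\hat c_{j+1}=\hat c_j\partial\quad(2\le j<n).
\]
In particular, $\langle a,b\rangle\mapsto da+\hat c_{n-1}(b)$ is a well-defined morphism $B^c\to M_{n-1}$. Together with $\hat c_j$, $2\le j\le n-2$, it gives a chain map $\bM_c\to\bM$ which is the identity on $A$ and on $\Omega_2$. This induces a morphism $\cX_c\to\cX(\bM)$.
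\end{proof}

\begin{thrm}\label{main}
Let $T$ be an inverse semigroup, $A$ a $T$-module and $n\ge3$. The Baer sum makes $\cE^n(T,A)$ and $\cE^n_\adm(T,A)$ abelian groups, and
\[
\chi:\cE^n(T,A)\to H^n(T^1,A^1),\qquad\chi_\le:\cE^n_\adm(T,A)\to H^n_\le(T^1,A^1)
\]
are isomorphisms. They identify the natural map $\cE^n_\adm(T,A)\to\cE^n(T,A)$ with $\kappa^n$. In particular, $\cE^n_\le(T,A)\cong\im\kappa^n$.
\end{thrm}
\begin{proof}
The maps are well defined by Proposition~\ref{chi} and surjective by Proposition~\ref{realize}. Let $\cX$ and $\cX'$ be $\star$-extensions with $\chi_\star(\cX)=\chi_\star(\cX')=[c]$. Proposition~\ref{compare} gives morphisms $\cX\leftarrow\cX_c\to\cX'$, and $\cX_c$ is a $\star$-extension. So both maps are injective. The other assertions now follow from Proposition~\ref{chi}.
\end{proof}

\section{The comparison of \texorpdfstring{$H^n_\le(T^1,A^1)$}{Hn<(T1,A1)} and \texorpdfstring{$H^n(T^1,A^1)$}{Hn(T1,A1)}}\label{sec-comparison}

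\subsection{\texorpdfstring{$E$}{E}-unitary semigroups}

Let $\sigma$ be the homomorphism of $T$ onto its maximum group image, so that $\sigma(s)=\sigma(t)$ if and only if $s$ and $t$ have a common lower bound. Its fibres are the \emph{$\sigma$-classes}. Recall that $T$ is \emph{$E$-unitary} if $E$ is a $\sigma$-class. In this case $\sigma$ is injective on each $R_e$. The semigroup $T$ is \emph{$F$-inverse} if each $\sigma$-class has a maximum. Thus $T^1$ is $F$-inverse exactly when $T$ is $E$-unitary and each $\sigma$-class other than $E$ has a maximum. This holds in particular if $T$ is an $F$-inverse monoid.

The implication (i)$\Rightarrow$(ii) below has two predecessors. Extensions by an $F$-inverse monoid have order-preserving transversals~\cite[Proposition 3.26]{DK2}, and the cohomology of a max-generated $F$-inverse monoid is expressed through partial group cohomology in~\cite[Corollary 5.5]{DK}. For the converse we use the well-known embedding of Sch\"utzenberger graphs into a Cayley graph (cf.~\cite{MM}).

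\begin{thrm}\label{F-inverse}
For an $E$-unitary inverse semigroup $T$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T^1$ is $F$-inverse;
\item $\kappa^n$ is bijective for all $n\ge2$ and all $T$-modules;
\item $\kappa^2$ is surjective for all $T$-modules.
\end{enumerate}
\end{thrm}
\begin{proof}
(i)$\Rightarrow$(ii). The complex $B^\le_\bullet$ comes from a simplicial $T$-module, whose faces delete a vertex and whose degeneracies repeat one. Let $\bar B_\bullet$ be its quotient by the degenerate sequences. By the normalization theorem~\cite[Theorem VIII.6.1]{Maclane}, whose homotopy is built from faces and degeneracies, $B^\le_\bullet\to\bar B_\bullet$ is a homotopy equivalence of complexes of $T$-modules.

Let $j\ge1$. A basis of $(\bar B_j)_e$ is formed by the sequences $(t_0,\dots,t_j)\in R_e^{j+1}$ with $t_{i-1}\ne t_i$ for all $i$, that is, with $\sigma(t_{i-1}^{-1}t_i)\ne1$. Let $m_i$ be the maximum of the $\sigma$-class of $t_{i-1}^{-1}t_i$. Then $t_{i-1}^{-1}t_i=\bd(t_{i-1})m_i$, so $t_{i-1}m_i=t_i$. Also $\bd(t_0)=\br(t_0^{-1}t_j)\le\br(m_1\cdots m_j)$. Multiplying all the $t_i$ on the left by $s\in T$ does not change the elements $\sigma(t_{i-1}^{-1}t_i)$. Therefore
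\[
(t_0,\dots,t_j)\mapsto t_0[m_1|\dots|m_j]
\]
is a morphism of modules $\bar B_j\to B_j$ which splits the projection.

The module $B_j$ is projective, since $\Hom(B_j,-)\cong C^j(-)$ is exact. Hence so is $\bar B_j$. Now $B_0=\bar B_0$, and $(B_j)_{j\ge1}\to(\bar B_j)_{j\ge1}$ is a map of projective resolutions of $\partial(B_1)$ which lifts the identity. So it is a homotopy equivalence. Thus both $\Hom(\bar B_\bullet,A)\to\Hom(B^\le_\bullet,A)$ and its composite with $\Hom(B^\le_\bullet,A)\to\Hom(B_\bullet,A)$ induce isomorphisms on $H^n$ for $n\ge2$. By Lemma~\ref{represent}, $\kappa^n$ is bijective.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). We use the plain versions of $\Omega_2$, $\iota_1$ and $\Gamma_e$. Apply (iii) to $\delta\iota_1\in Z^2(\Omega_2)$. We get $v\in C^1(\Omega_2)$ such that $\tau=\iota_1-v\in C^1(B_1)$ has an order-preserving coboundary. Note that $\tau(t)$ is a $1$-chain of $\Gamma_{\br(t)}$ with boundary $t-\br(t)$. For $e\in E$, the elements
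\[
(\delta\tau)(e,et)=\tau(et)-\tau(et)+\tau(e)\quad\text{and}\quad(\delta\tau)(e,t)=e\tau(t)-\tau(et)+\tau(e)
\]
are comparable and lie in the same component, so they are equal. Hence
\begin{equation}\label{tau}
\tau(et)=e\tau(t).
\end{equation}

Let $\Gamma$ be the Cayley graph with vertex set $G=\sigma(T)$ and an edge $(g,x)$ from $g$ to $g\sigma(x)$ for each $g\in G$ and $x\in T$. Since $T$ is $E$-unitary, $t[x]\mapsto(\sigma(t),x)$ embeds each $\Gamma_e$ into $\Gamma$. The image of an edge does not change when an idempotent acts on it. By~\eqref{tau}, the image of $\tau(t)$ is therefore a $1$-chain $\tau_g$ of $\Gamma$ which depends only on $g=\sigma(t)$.

Let $g\ne1$. The boundary of $\tau_g$ is the difference of the vertices $g$ and $1$, and the coefficients of a boundary sum to zero on each connected component of the support. So the support of $\tau_g$ contains an edge path from $1$ to $g$. Let $x_1,\dots,x_l$ be the labels of its edges and $\varepsilon_1,\dots,\varepsilon_l\in\{\pm1\}$ the directions in which they are traversed. Put $m=x_1^{\varepsilon_1}\cdots x_l^{\varepsilon_l}\in T$, so that $\sigma(m)=g$.

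For every $t$ with $\sigma(t)=g$, this path lies in the embedded copy of $\Gamma_{\br(t)}$, where it joins $\br(t)$ to $t$. Traversing an edge $s[x]$ forwards multiplies the current vertex on the right by $x$. Traversing it backwards multiplies by $x^{-1}$, because $sxx^{-1}=s$. Hence $t=\br(t)m\le m$, and $m$ is the maximum of its $\sigma$-class.
\end{proof}

Combining Theorems~\ref{main} and~\ref{F-inverse}, we obtain a stronger form of~\cite[Theorem 5.13]{DKM}.

\begin{cor}
Let $T^1$ be $F$-inverse, $A$ a $T$-module and $n\ge3$. Then every crossed extension of degree $n$ of $A$ by $T$ is equivalent to an admissible one, and
\[
\cE^n_\adm(T,A)\cong\cE^n_\le(T,A)=\cE^n(T,A)\cong H^n_\le(T^1,A^1)\cong H^n(T^1,A^1).
\]
\end{cor}

\subsection{The failure of injectivity and surjectivity}

Let $G$ be a group and $\Lambda=\{a,b,0\}$ the three-element semilattice with $ab=0$. In this subsection $T$ is either $G\times\Lambda$ or the group with zero $G^0$. In the first case we identify $E$ with $\Lambda$. In the second we write $E=\{a,0\}$, where $a$ is the identity. In both cases the maximal subgroup at $a$ is a copy of $G$.

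Let $\mu:P\to Q$ be a morphism of $G$-modules, where $G$ is assumed to act trivially on $Q$ if $T=G^0$. It defines a $T$-module $A(\mu)=A(P\to Q)$ with components $A_a=P$, $A_0=Q$ and, in the first case, $A_b=0$. The group $G$ acts as given, and the idempotent $0$ acts on $A_a$ by $\mu$. We let the usual complex $C^\bullet(G,P)$ also start in degree $1$.

\begin{lem}\label{three-facts}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $C^\bullet_\le(A(P\to0))=C^\bullet(A(P\to0))\cong C^\bullet(G,P)$.
\item The inclusion $C^\bullet_\le(A(\ker\mu\to0))\subseteq C^\bullet_\le(A(\mu))$ is a quasi-isomorphism.
\item The complex $C^\bullet(A(\id_Q))$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A cochain can be non-zero only on tuples from the maximal subgroup at $a$. It is order-preserving, since its value at a non-maximal tuple is the only element of $A_0$, which is the least element of the module.

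(ii) Let $f\in C^j_\le(A(\mu))$. Suppose that $T=G\times\Lambda$. The value $f((g_1,0),\dots,(g_j,0))$ lies below $f((g_1,b),\dots,(g_j,b))\in A_b$, so it is zero. Every tuple lies above one of the form $((g_1,0),\dots,(g_j,0))$. Hence $f$ takes values in $A(\ker\mu\to0)$, and the two complexes coincide.

Suppose that $T=G^0$. A cochain $f$ is order-preserving exactly when it takes one value $q$ on all tuples containing $0$ and $\mu f=q$ on $G^j$. So $f\mapsto q$ identifies the quotient of the two complexes with
\[
\mu(P)\xrightarrow{\id}\mu(P)\xrightarrow{0}\mu(P)\xrightarrow{\id}\cdots,
\]
which is acyclic.

(iii) Let $\underline Q$ be the module with all components equal to $Q$, on which idempotents act by identity maps. Let $G_0$ be the maximal subgroup of $T$ at $0$. As $0$ is the least idempotent, $\Hom(M,\underline Q)\cong\Hom_{G_0}(M_0,Q)$ for every $T$-module $M$. Both $((B_j)_0)_{j\ge1}$ and $((B^\le_j)_0)_{j\ge1}$ are free $\Z G_0$-resolutions of the augmentation ideal of $\Z G_0$.

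If $T=G^0$, this ideal is zero and $A(\id_Q)=\underline Q$, so (iii) follows from Lemma~\ref{represent}. If $T=G\times\Lambda$, we conclude that $C^\bullet_\le(\underline Q)\subseteq C^\bullet(\underline Q)$ is a quasi-isomorphism. Restriction to $G\times\{b\}$ is a surjection $C^\bullet(\underline Q)\to C^\bullet(G,Q)$ which is bijective on $C^\bullet_\le(\underline Q)$. So it is a quasi-isomorphism, and its kernel $C^\bullet(A(\id_Q))$ is acyclic.
\end{proof}

We call two homomorphisms of abelian groups \emph{isomorphic} if they differ by isomorphisms of their domains and codomains.

\begin{lem}\label{compute}
Let $n\ge3$ and $H^{n-1}(G,P)=H^n(G,P)=0$. Then the map $\kappa^n$ for $A(\mu)$ is isomorphic to the map $H^{n-1}(G,\mu(P))\to H^{n-1}(G,Q)$ induced by the inclusion.
\end{lem}
\begin{proof}
Put $I=\mu(P)$. By Lemma~\ref{three-facts}(i),(ii), $\kappa^n$ is isomorphic to $H^n(A(\ker\mu\to0))\to H^n(A(P\to Q))$. The exact sequence
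\[
0\to A(\ker\mu\to0)\to A(P\to I)\to A(\id_I)\to0
\]
and Lemma~\ref{three-facts}(iii) identify this map with $H^n(A(P\to I))\to H^n(A(P\to Q))$. For $Q'\in\{I,Q\}$ there are exact sequences
\begin{gather}
0\to A(0\to Q')\to A(P\to Q')\to A(P\to0)\to0,\label{s1}\\
0\to A(0\to Q')\to A(\id_{Q'})\to A(Q'\to0)\to0.\label{s2}
\end{gather}
By the hypothesis on $P$ and Lemma~\ref{three-facts}(i),(iii), they give isomorphisms
\[
H^n(A(P\to Q'))\cong H^n(A(0\to Q'))\cong H^{n-1}(G,Q'),
\]
which are compatible with the inclusion $I\subseteq Q$.
\end{proof}

\begin{exm}\label{three}
Let $G=\{1,-1\}$ and $T=G^0=\{0,1,-1\}$. Let $P$ be the group ring $(\Z/2)[G]$, let $Q=\Z/4$, and let $\mu$ be the augmentation followed by the embedding $\Z/2\to\Z/4$. The module $A=A(\mu)$ has eight elements. We have $H^j(G,P)=0$ for $j>0$, and $H^2(G,X)\cong X/2X$ naturally in a trivial $G$-module $X$. By Lemma~\ref{compute}, $\kappa^3$ is the zero map $\Z/2\to\Z/2$. Theorem~\ref{main} now gives
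\[
|\cE^3_\le(T,A)|=1,\qquad|H^3_\le(T^1,A^1)|=|\cE^3_\adm(T,A)|=2,\qquad|\cE^3(T,A)|=2.
\]
So there is no bijection between $\cE^3_\le(T,A)$ and $H^3_\le(T^1,A^1)$, and some crossed module extension is not equivalent to any admissible one. Moreover, two equivalent admissible extensions can have different classes in $H^3_\le(T^1,A^1)$. For general $T$, the map of~\cite[Corollary 3.20]{DKM} must therefore be read as a map defined on $\cE^3_\adm(T,A)$.
\end{exm}

\begin{rem}
The $E$-unitary hypothesis in Theorem~\ref{F-inverse} cannot be omitted. Let $G$ be a non-trivial acyclic group, such as Higman's group~\cite{DV}, and let $T=G^0$. Then $T$ is not $E$-unitary, so $T^1$ is not $F$-inverse. Every $T$-module has the form $A(\mu)$. For a trivial $G$-module $Q'$ the complex $C^\bullet(A(Q'\to0))\cong C^\bullet(G,Q')$ is acyclic, and by~\eqref{s2} so is $C^\bullet(A(0\to Q'))$. By~\eqref{s1}, with $\mu(P)$ in place of $P$, the same holds for the module $A(\mu(P)\to Q)=A(\mu)/A(\ker\mu\to0)$. Lemma~\ref{three-facts}(i),(ii) then shows that $\kappa^n$ is bijective for all $n\ge2$.
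\end{rem}

\begin{thrm}\label{realization}
Let $n\ge3$, and let $T$ be the commutative $E$-unitary semigroup $\Z^{n+1}\times\Lambda$ or the monoid $(\Z^{n+1}\times\Lambda)^1$. Every homomorphism of abelian groups $\phi:X\to Y$ is isomorphic to the natural map $\cE^n_\adm(T,A)\to\cE^n(T,A)$, and hence to $\kappa^n$, for some $T$-module $A$.
\end{thrm}
\begin{proof}
First let $T=G\times\Lambda$, where $G=\Z^{n-1}\times\Z^2$. By the Koszul resolution, $H^j(\Z^m,\Z[\Z^m]\otimes X)$ is naturally isomorphic to $X$ for $j=m$ and vanishes otherwise. Let $\tilde X=\Z[\Z^{n-1}]\otimes X$, with the factor $\Z^2$ acting trivially, and define $\tilde Y$ and $\tilde\phi:\tilde X\to\tilde Y$ in the same way. The Hochschild--Serre spectral sequence~\cite[VII.6]{Brown} for the subgroup $\Z^{n-1}$ gives $H^{n-1}(G,\tilde X)\cong X$, naturally in $X$.

Choose an embedding $\epsilon$ of $\tilde X$ into an injective $G$-module $J$. Put $P=\Z G\otimes X$ and $Q=\tilde Y\oplus J$, and let $\mu$ be the projection $P\to\tilde X$ followed by the injection $(\tilde\phi,\epsilon)$. Since $G$ has rank $n+1$, we have $H^{n-1}(G,P)=H^n(G,P)=0$. By Lemma~\ref{compute}, the map $\kappa^n$ for $A=A(\mu)$ is isomorphic to $H^{n-1}(G,\tilde X)\to H^{n-1}(G,\tilde Y\oplus J)$, that is, to $\phi$. Theorem~\ref{main} completes this case.

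For the monoid $T^1$, let $A^1$ be $A$ with a zero component added at $1$. An extension of $A$ by $T$ gives one of $A^1$ by $T^1$ when an identity is adjoined to each term. Conversely, one can delete from each term the elements lying over $1$. Both operations preserve morphisms and Baer sums, and by Remark~\ref{idempotents} they preserve admissibility. One composite is the identity. The other sends $\cX$ to an extension which maps to $\cX$ by inclusion. So they induce compatible isomorphisms $\cE^n(T,A)\cong\cE^n(T^1,A^1)$ and $\cE^n_\adm(T,A)\cong\cE^n_\adm(T^1,A^1)$.
\end{proof}

\end{document}
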